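\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\UE}{\operatorname{UE}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\Th}{\mathscr{T}}
\newcommand{\ent}{h_{\mathrm{KS}}}

\title{Extensions with shrinking fibers: lifting without loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

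\begin{abstract}
Kloeckner proved that invariant measures, equilibrium states, limit theorems and decay of correlations can be lifted from a map $S$ to an extension $T$ with shrinking fibers, with a loss in the exponents. We give a necessary and sufficient condition for the lift to be unique and to have the same natural extension as the base, and we remove the loss in the polynomial and logarithmic regimes. For equilibrium states and limit theorems we prove a converse over every Lipschitz base, so that the hypothesis made on $S$ cannot be weakened.

Over an expanding base we find the exact thresholds. If fibers shrink like $n^{-d}$, then $\alpha$-H\"older potentials have unique equilibrium states when $\alpha d>1$. For these states, $\gamma$-H\"older observables satisfy the Central Limit Theorem when $\gamma d>\frac12$, and their correlations decay with degree $\min(\gamma d,\alpha d-\frac12)$. None of these three statements can be improved.
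\end{abstract}

\tableofcontents

\section{Introduction}

Let $X,Y$ be compact metric spaces, of diameter at most $1$. A Borel map $T:X\to X$ is an \emph{extension} of a Borel map $S:Y\to Y$ if $\pi T=S\pi$ for a continuous onto map $\pi:X\to Y$. It has \emph{$(a_n)$-shrinking fibers} if $T^n(\pi^{-1}(y))$ has diameter at most $a_n$ for all $y$ and $n$, where $a_n\to0$. Enlarging the sequence if needed, we always take it non-increasing, with $a_0=1$ and $a_n\ge\theta^n$ for some $\theta\in(0,1)$.

Kloeckner \cite{Klo} developed a general theory of such extensions. His first main theorem lifts invariant measures and their qualitative properties. His third and fourth lift equilibrium states, limit theorems and decay of correlations, but they lose regularity or speed on the way, and he points out that the fourth might not be optimal. The purpose of this article is to find the sharp form of these results.

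\subsection{Invariant measures: first main result}

In \cite{Klo} it is assumed that $T$ is uniformly continuous along fibers and that the diameters of their images go to zero, at least on average. Then an invariant measure has a unique invariant lift. For shrinking fibers, the lift inherits ergodicity, weak and strong mixing, and also entropy if the maps are continuous. A condition on individual pairs of points turns out to be equivalent to a stronger conclusion. Set
\[ d_n(x,x')=\frac1n\sum_{k<n}d(T^kx,T^kx'),\qquad D_n(y)=\sup_{x,x'\in\pi^{-1}(y)}d_n(x,x').\]

\begin{theomain}\label{A}
Assume that the restriction of $T$ to each fiber is continuous, and let $\check\mu$ be an $S$-invariant probability. The following are equivalent:
\begin{enumerate}
\item for $\check\mu$-almost all $y$ and all $x,x'\in\pi^{-1}(y)$, $\liminf_n d_n(x,x')=0$;
\item $\int D_n\,d\check\mu\to0$;
\item $\check\mu$ has exactly one $T$-invariant lift $\mu$, and $\pi$ induces an isomorphism between the natural extensions of $(T,\mu)$ and $(S,\check\mu)$.
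\end{enumerate}
\end{theomain}

In this case $\mu$ and $\check\mu$ share all invariants of the natural extension: entropy, ergodicity, weak mixing, mixing of each order, and the K and Bernoulli properties. Theorem \ref{A} is a version, for one measure and for non-invertible Borel maps, of the equivalence between topo-isomorphic and Banach proximal factor maps of continuous group actions \cite[Theorem 8.1]{Hau}. On the existence of lifts, see also \cite{Cie}.

\subsection{Further main results: thermodynamical formalism without loss}

We use the spaces $\Hol_\omega$ of functions having a multiple of $\omega$ as modulus of continuity, and the moduli $\omega_{s\log}(r)\asymp(1+\log\frac1r)^{-s}$. These and the limit theorems $\Th\in\{\mathrm{LIL},\mathrm{CLT},\mathrm{ASIP}\}$ are recalled in Section \ref{s:prelim}. As in \cite{Klo}, a map satisfies $\UE(\omega_p[\rho];\Th,\omega_o)$, where $\rho\in(0,\infty]$, if each potential $\varphi$ with $\|\varphi\|_{\omega_p}<\rho$ has a unique equilibrium state, for which all observables in $\Hol_{\omega_o}$ satisfy $\Th$. We allow $\Th=\varnothing$, in which case nothing is asked about observables.

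\begin{definition}
An extension is \emph{tame} if $T$ is Lipschitz and, for some $\beta\in(0,1]$ and $C>0$, the map $\pi$ is $\beta$-H\"older and any $y,y'\in Y$ have preimages $z,z'$ with $d(z,z')\le Cd(y,y')^\beta$.
\end{definition}

The last condition replaces the Lipschitz section required in \cite{Klo}. It holds, for instance, for the dyadic solenoid over the circle, which has no continuous section.

\begin{theomain}\label{B}
Let $s>0$, $t>\frac12$ and $\Th\in\{\varnothing,\mathrm{LIL},\mathrm{CLT},\mathrm{ASIP}\}$.
\begin{enumerate}
\item Let $T$ be a tame extension of $S$ with $(a_n)$-shrinking fibers, and assume $\omega_p(a_n)\lesssim n^{-s}$ and $\omega_o(a_n)\lesssim n^{-t}$. If $S$ satisfies $\UE(\omega_{s\log}[\rho];\Th,\omega_{t\log})$, then $T$ satisfies $\UE(\omega_p[C\rho];\Th,\omega_o)$ for some $C>0$.
\item For every Lipschitz map $S$ and every $(a_n)$ there is a tame skew product $T_a$ over $S$, with $(a_n)$-shrinking fibers, for which the converse holds. Namely, assume $\omega_p(a_n)\gtrsim n^{-s}$ and $\omega_o(a_n)\gtrsim n^{-t}$. If $T_a$ satisfies $\UE(\omega_p[\rho];\Th,\omega_o)$, then $S$ satisfies $\UE(\omega_{s\log}[C\rho];\Th,\omega_{t\log})$ for some $C>0$.
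\end{enumerate}
\end{theomain}

Here is the comparison with the second and third items of \cite[Theorem C]{Klo}. The exponents $\alpha$ and $\gamma$ are those of the potentials and observables on $X$. Larger values of $s,t$ mean a weaker hypothesis on $S$.
\begin{center}
\begin{tabular}{l|l|l}
 & \cite{Klo} & Theorem \ref{B}\\ \hline
$a_n\asymp n^{-d}$, & $(s,t)=(\alpha d-1,\gamma d-1)$ & $(s,t)=(\alpha d,\gamma d)$\\
H\"older functions & for $\alpha d>1$, $\gamma d>1$ & for $\alpha d>0$, $\gamma d>1/2$\\ \hline
$a_n\asymp\theta^n$, & $(s,t)=((\alpha-1)/2,(\gamma-1)/2)$ & $(s,t)=(\alpha,\gamma)$\\
$\log$-H\"older functions & for $\alpha>1$, $\gamma>1$ & for $\alpha>0$, $\gamma>1/2$
\end{tabular}
\end{center}

For the CLT and the ASIP, the restriction $t>\frac12$ excludes only degenerate systems. Indeed, when $t\le\frac12$ these theorems fail for some observable of $S$ and for some observable of $T_a$, as soon as one Lipschitz observable of $S$ has a non-degenerate CLT (Proposition \ref{p:half}). We do not treat the remaining degenerate case, nor the LIL for $t\le\frac12$.

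The usual proofs, in \cite{Klo} and more recently in \cite{Fer}, follow Sinai and Bowen \cite{Sin,Bow} and add a bounded coboundary to make a function constant on fibers. We add instead a series of coboundaries, one for each dyadic time scale, and allow its Birkhoff sums to be unbounded. This is in the spirit of Coelho and Quas \cite{CQ}, who showed on shifts that Sinai's reduction can be made within the class of summable variations. Series of coboundaries with unbounded Birkhoff sums also appear, as counterexamples to Liv\v{s}ic's theorem, in \cite{JZ}.

The same decomposition lifts the decay of correlations.

\begin{theomain}\label{C}
Let $T$ be a tame extension with $(a_n)$-shrinking fibers, and assume $\omega(a_n)\lesssim n^{-t}$ with $t>0$. Let $\mu$ be $T$-invariant, $\check\mu=\pi_*\mu$, and let $\check\Lop$ be the transfer operator of $(S,\check\mu)$. Assume that for some $p>0$ and $t'\in(0,t]$,
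\[\|\check\Lop^nu\|_{L^1(\check\mu)}\lesssim n^{-p}\|u\|_{t'\log}\qquad\text{whenever }\check\mu(u)=0.\]
If $t'=t$, assume also that $\Hol_\kappa(\check\Lop^nu)\lesssim\Hol_\kappa(u)$ for some H\"older exponent $\kappa$. Then
\[|\Cov_\mu(fT^n,g)|\lesssim n^{-\min(t,p)}\|f\|_\omega\|g\|_\omega.\]
\end{theomain}

The hypotheses on $\check\Lop$ cover those of the second and third items of \cite[Theorem D]{Klo}, where the degree is $\min(t,p/2)$. There, one observable is only asked to be integrable. We take both regular, since for invertible $T$ one of them could otherwise be the other composed with $T^{\pm n}$.

\subsection{Expanding bases}

We say that $S$ has a \emph{Markov coding} if it is a factor of a mixing one-sided subshift of finite type through a H\"older, finite-to-one map. This is the case for mixing, open, distance-expanding maps \cite{PU}.

\begin{theomain}\label{D}
Let $T$ be a tame extension, with $(a_n)$-shrinking fibers, of a map having a Markov coding. Let $\varphi\in\Hol_{\omega_p}(X)$, where $\sum\omega_p(a_n)<\infty$.
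\begin{enumerate}
\item The potential $\varphi$ has a unique equilibrium state $\mu$.
\item If $\sum\omega_o(a_n)/\sqrt n<\infty$, all observables in $\Hol_{\omega_o}(X)$ satisfy the CLT and the LIL.
\item If $\omega_p(a_n)\lesssim n^{-s}$ and $\omega_o(a_n)\lesssim n^{-t}$ with $s>1$ and $t>0$, then
\[|\Cov_\mu(fT^n,g)|\lesssim n^{-\min(t,\,s-\frac12)}\|f\|_{\omega_o}\|g\|_{\omega_o}.\]
\end{enumerate}
These statements are sharp for the skew products $T_a$ over the full $2$-shift:
\begin{enumerate}
\setcounter{enumi}{3}
\item if $\omega_p(a_n)\gtrsim1/n$, some potential in $\Hol_{\omega_p}(X)$ has several equilibrium states;
\item if $\sum\omega_o(a_n)/\sqrt n=\infty$, some observable in $\Hol_{\omega_o}(X)$ fails the CLT for $\varphi=0$;
\item if $\omega_p(a_n)\asymp n^{-s}$ and $\omega_o(a_n)\asymp n^{-t}$ with $s>1$ and $t>0$, then for every positive sequence $\varepsilon_n\to0$ there are $\varphi,f,g$ as in (iii) whose correlations are not $O(\varepsilon_nn^{-\min(t,s-1/2)})$.
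\end{enumerate}
\end{theomain}

For $a_n\asymp n^{-d}$, \cite[Corollary 1.8]{Klo} gives uniqueness for $\alpha d>2$ and the CLT for $\alpha d>\frac52$, $\gamma d\ge\alpha d-1$. Its degree of decay, for $\gamma d\ge\alpha d-1$, is $\frac{\alpha d}2-1$.

Items (ii) and (iii) require more than lifting: to our knowledge they are new even when $T=S$ is a shift. In that case (ii) gives the CLT for \emph{every} potential of summable variations. For $\var_n\varphi\lesssim n^{-s}$, the methods of \cite{BFG,Pol,GT} begin by normalizing the potential, which costs one power of $n$. The resulting degree is $s-1$ when $s>2$, and any number less than $2s-3$ when $\frac32<s\le2$ \cite[Corollary 3]{GT} (one of the observables may then be merely integrable). We show by an entropy argument that normalization costs only half a power in $L^2$.

\subsection{Organization of the article}

Section \ref{s:prelim} fixes notation and Section \ref{s:lift} proves Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Sections \ref{s:eq} and \ref{s:decay}. The positive part of Theorem \ref{D} occupies Section \ref{s:exp}, and the examples are in Section \ref{s:ex}.

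\section{Preliminaries}\label{s:prelim}

Measures are probabilities, and composition is written by juxtaposition. The Birkhoff sums of $f$, for the map at hand, are $\B_nf=\sum_{j<n}fT^j$. The symbols $\lesssim$ and $\asymp$ hide positive constants that do not depend on times or indices.

\subsection{Moduli of continuity}

A modulus $\omega$ is a continuous, increasing, concave function with $\omega(0)=0$. Hence $\omega(3r)\le3\omega(r)$, and $r\lesssim\omega(r)$ on $[0,1]$. We let $\Hol_\omega(f)$ be the least $C$ such that $|f(x)-f(x')|\le C\omega(d(x,x'))$, and $\|f\|_\omega=\|f\|_\infty+\Hol_\omega(f)$. The subscripts $\kappa$ and $s\log$ refer to the moduli $r^\kappa$ and $\omega_{s\log}$.

\begin{lemma}\label{l:sum}
If $\|u_k\|_\infty\le2^{-ks}$ and $\Hol_\kappa(u_k)\le e^{B2^k}$ for all $k\ge0$, where $s,\kappa,B>0$, then $\|\sum u_k\|_{s\log}\le C(s,\kappa,B)$.
\end{lemma}

\begin{proof}
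Consider two points at distance $r>0$, and let $k_0$ be the first $k$ with $e^{B2^k}>r^{-\kappa/2}$. Then $2^{k_0}\gtrsim1+\log\frac1r$. The terms $k<k_0$ contribute $O(r^{\kappa/2})$ to the increment of the sum, and the others $O(2^{-k_0s})$.
\end{proof}

\subsection{Equilibrium states and limit theorems}

An equilibrium state of $\varphi$ is an invariant measure maximizing $\ent(\mu)+\mu(\varphi)$. The supremum is the pressure $P(\varphi)$.

Given an invariant $\mu$, put $Z_nf=(\B_nf-n\mu(f))/\sqrt n$. We say that $f$ satisfies, with variance $\sigma_f^2\ge0$:
\begin{itemize}
\item the CLT, if $Z_nf$ converges in law to $\mathcal N(0,\sigma_f^2)$;
\item the LIL, if $\limsup Z_nf/\sqrt{2\log\log n}=\sigma_f$ almost everywhere;
\item the ASIP, if $(fT^j)_j$ can be coupled with independent $\mathcal N(\mu(f),\sigma_f^2)$ variables so that the partial sums differ almost surely by $o(n^\lambda)$, for some $\lambda\in(0,\frac12]$.
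\end{itemize}

\begin{lemma}\label{l:transfer}
Let $f:X\to\mathbb R$ and $u:Y\to\mathbb R$ be continuous, let $\mu$ be invariant and $\check\mu=\pi_*\mu$. If $\|\B_n(f-u\pi)\|_\infty=o(n)$, then $\mu(f)=\check\mu(u)$. If this norm is $o(\sqrt n)$, then each of the three limit theorems holds for $f$ if and only if it holds for $u$, with the same variance.
\end{lemma}

\begin{proof}
Only the ASIP needs an argument. The processes $(fT^j)_j$ and $(u\pi T^j)_j$ are coupled on $(X,\mu)$. If one of them is also coupled with a Gaussian sequence, glue the two couplings along their common marginal. The two errors add up.
\end{proof}

We shall also use the Banach--Steinhaus theorem for the linear maps $Z_n$, with values in the space of random variables endowed with convergence in probability. It gives:
\begin{equation}\label{e:BS}
\text{if all $f\in\Hol_\omega$ satisfy the CLT, then $\{Z_nf: n\ge1,\ \|f\|_\omega\le1\}$ is tight.}
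\end{equation}

\section{Lifting invariant measures}\label{s:lift}

In this section $T$ need not be continuous. The following lemma makes up for it.

\begin{lemma}\label{l:cont}
Let $M$ be the compact set of measures on $X$ that project to $\check\mu$. If $f$ is bounded, Borel and continuous on each fiber, then $\nu\mapsto\nu(f)$ is weak-$*$ continuous on $M$.
\end{lemma}

\begin{proof}
Let $(g_j)$ be dense in $C(X)$, let $\varepsilon>0$, and let $Y_j$ be the set of $y$ such that $|f-g_j|\le\varepsilon$ on $\pi^{-1}(y)$. These sets are coanalytic, hence $\check\mu$-measurable, and they cover $Y$ by Tietze's theorem. Make them disjoint. For large $J$, the function $\sum_{j\le J}(\mathbf 1_{Y_j}\pi)\cdot g_j$ is $2\varepsilon$-close to $f$ in $L^1(\nu)$, for all $\nu\in M$. Approximating each $\mathbf 1_{Y_j}$ in $L^1(\check\mu)$ by a continuous function, we see that $\nu\mapsto\nu(f)$ is a uniform limit of continuous functions on $M$.
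\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The set $M$ is non-empty and, by the lemma, $T_*:M\to M$ is continuous. So for any $\nu_n\in M$, the cluster points of $\frac1n\sum_{k<n}T^k_*\nu_n$ are invariant lifts of $\check\mu$. The same holds for $T\times T$ acting on the compact set $\Delta=\{(x,x'):\pi x=\pi x'\}$. We show that each of the three conditions is equivalent to
\begin{center}
$(*)$\quad every invariant lift $\gamma$ of $\check\mu$ to $\Delta$ is carried by the diagonal.
\end{center}

Fatou's lemma gives (ii)$\Rightarrow$(i). Under (i), Birkhoff's theorem gives $\gamma(d)=\int\lim d_n\,d\gamma=0$, whence $(*)$. Assume $(*)$. The function $D_n$ is universally measurable, and the Jankov--von Neumann selection theorem provides lifts $\gamma_n$ of $\check\mu$ to $\Delta$ with $\gamma_n(d_n)\ge\int D_n\,d\check\mu-\frac1n$. All cluster points of $\frac1n\sum_{k<n}(T\times T)^k_*\gamma_n$ are carried by the diagonal. Thus $\gamma_n(d_n)\to0$, which proves (ii).

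Still assuming $(*)$, let $\mu,\mu'$ be invariant lifts. View their natural extensions as measures on $X^{\mathbb Z}$, and form their relatively independent joining over the natural extension of $\check\mu$. Its marginal at each time is an invariant lift to $\Delta$, so the joining is diagonal. Hence $\mu=\mu'$ and the conditional measures over $Y^{\mathbb Z}$ are Dirac masses, which is (iii).

Finally, assume (iii). The natural extension of any invariant lift $\gamma$ couples two copies of the natural extension of $\mu$ having the same projection to $Y^{\mathbb Z}$. These copies coincide almost surely, so $(*)$ holds.
\end{proof}

\section{Equilibrium states and statistical properties}\label{s:eq}

This section uses Section \ref{s:prelim} and Theorem \ref{A}. From now on $T$ is tame with $(a_n)$-shrinking fibers, so $\pi_*$ is an entropy-preserving bijection between invariant measures. We let $L\ge1$ be a Lipschitz constant of $T$.

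\subsection{From the extension to the base}

\begin{lemma}\label{l:approx}
There is $B>0$ such that, whenever $\|f\|_\omega\le1$ and $n\ge1$, some $f^{[n]}:Y\to[-1,1]$ satisfies
\[\Lip(f^{[n]})\le e^{Bn},\qquad\|fT^n-f^{[n]}\pi\|_\infty\le3\omega(a_n).\]
\end{lemma}

\begin{proof}
Choose $B$ such that $L^nC(2e^{-Bn})^\beta\le\theta^n$ for all $n\ge1$, and set
\[f^{[n]}(y)=\inf_{x'\in X}\big(f(T^nx')+e^{Bn}d(\pi x',y)\big).\]
This function is $e^{Bn}$-Lipschitz and $-1\le f^{[n]}(\pi x)\le f(T^nx)$. We bound from below each term of the infimum at $y=\pi x$. If $d(\pi x,\pi x')\ge2e^{-Bn}$, the term is at least $1\ge f(T^nx)$. Otherwise, tameness gives $z,z'$ in the fibers of $x,x'$ with $d(T^nz,T^nz')\le\theta^n\le a_n$. Then $d(T^nx,T^nx')\le3a_n$, and the term is at least $f(T^nx)-3\omega(a_n)$.
\end{proof}

We define the \emph{dyadic components} of $f$ by
\[u_0=f^{[1]},\qquad u_k=f^{[2^k]}-f^{[2^{k-1}]}S^{2^{k-1}}\quad(k\ge1).\]

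\begin{lemma}\label{l:tele}
We have $\|u_k\|_\infty\lesssim\omega(a_{2^{k-1}})$ for $k\ge1$. If $\sum\omega(a_{2^k})<\infty$, then $\check f=\sum u_k$ satisfies
\[\|\B_n(f-\check f\pi)\|_\infty\lesssim1+\sum_k\min(n,2^k)\,\omega(a_{2^k}).\]
\end{lemma}

\begin{proof}
Let $e_k=fT^{2^k}-f^{[2^k]}\pi$, so that $\|e_k\|_\infty\lesssim\omega(a_{2^k})$. We have $u_0\pi=fT-e_0$ and $u_k\pi=e_{k-1}T^{2^{k-1}}-e_k$. This gives the first claim, and by summation
\[\check f\pi-f=(fT-f)+\sum_{k\ge0}(e_kT^{2^k}-e_k).\]
It remains to note that $\|\B_n(eT^N-e)\|_\infty\le2\min(n,N)\|e\|_\infty$ for any function $e$.
\end{proof}

\begin{proposition}\label{p:reduce}
Assume $\omega(a_n)\lesssim n^{-s}$ with $s>0$. For each $f\in\Hol_\omega(X)$ there is $\check f:Y\to\mathbb R$ such that
\[\|\check f\|_{s\log}\lesssim\|f\|_\omega,\qquad\|\B_n(f-\check f\pi)\|_\infty\lesssim\|f\|_\omega\sum_{j=1}^nj^{-s}.\]
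\end{proposition}

\begin{proof}
We may assume $\|f\|_\omega=1$. For $z,z'$ as in the definition of tameness,
\[d(S^ny,S^ny')=d(\pi T^nz,\pi T^nz')\lesssim L^{n}d(y,y')^{\beta^2}.\]
Hence, for some $B'$,
\begin{equation}\label{e:comp}
\|u_k\|_\infty\lesssim2^{-ks},\qquad\Hol_{\beta^2}(u_k)\le e^{B'2^k}.
\end{equation}
Apply Lemmas \ref{l:sum} and \ref{l:tele}, and observe that $\sum_k\min(n,2^k)2^{-ks}\lesssim\sum_{j\le n}j^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (i)]
For a potential $\varphi$, the error in Proposition \ref{p:reduce} is $o(n)$. By Lemma \ref{l:transfer}, $\mu(\varphi)=\pi_*\mu(\check\varphi)$ for all invariant $\mu$. Thus $\pi_*$ maps the equilibrium states of $\varphi$ bijectively onto those of $\check\varphi$, and $\|\check\varphi\|_{s\log}<\rho$ if $\|\varphi\|_{\omega_p}<C\rho$. For an observable $f$ we have $\check f\in\Hol_{t\log}(Y)$, and the error is $o(\sqrt n)$ since $t>\frac12$. Lemma \ref{l:transfer} concludes.
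\end{proof}

The exponent $\lambda$ of the ASIP is preserved whenever $\lambda>1-t$, hence always in the range considered in \cite{Klo}.

\subsection{From the base to a universal extension}

Let $S$ be Lipschitz and $\Lambda=3\max(1,\Lip S)$. The extension $T_a$ records the past of the orbit. On $X=\{(y_0,y_1,\dots):y_j\in Y\}$ we set $\pi(x)=y_0$ and
\[T_a(y_0,y_1,\dots)=(Sy_0,y_0,y_1,\dots),\qquad d(x,x')=\sup_{j\ge0}\min\big(a_j,(2\Lambda)^jd(y_j,y_j')\big).\]
This metric induces the product topology. The map $T_a$ is $2\Lambda$-Lipschitz because $(a_j)$ is non-increasing. The projection is $1$-Lipschitz, and fixing $y_1,y_2,\dots$ gives an isometric section. If $\pi x=\pi x'$, then $T_a^nx$ and $T_a^nx'$ agree up to index $n$. So $T_a$ is tame with $(a_n)$-shrinking fibers.

\begin{lemma}\label{l:univ}
Let $u_k:Y\to\mathbb R$ satisfy $\Lip(u_k)\le C\Lambda^{2^k}$ and $\sum_{j\ge k}\|u_j\|_\infty\le C\omega(a_{2^k})$ for all $k\ge0$. Put $u=\sum u_k$ and $f(x)=\sum u_k(y_{2^k})$. Then $\|f\|_\omega\lesssim C$ and
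\[\|\B_n(f-u\pi)\|_\infty\le2\sum_k\min(n,2^k)\|u_k\|_\infty.\]
\end{lemma}

\begin{proof}
Let $r=d(x,x')$. If $a_{2^k}>r$, then $d(y_{2^k},y'_{2^k})\le(2\Lambda)^{-2^k}r$. These indices contribute at most $Cr$ to $|f(x)-f(x')|$, and the other ones at most $2C\omega(r)$. For the second claim, the function $f_k(x)=u_k(y_{2^k})$ satisfies $f_kT_a^{2^k}=u_k\pi$, so $f-u\pi=\sum(f_k-f_kT_a^{2^k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (ii)]
Let $\|u\|_{s\log}\le1$. The function $v_k(y)=\inf_z(u(z)+\Lambda^{2^k}d(y,z))$ is $\Lambda^{2^k}$-Lipschitz, and
\[0\le u-v_k\le\omega_{s\log}(2\Lambda^{-2^k})\lesssim2^{-ks}\lesssim\omega_p(a_{2^k}).\]
Apply Lemma \ref{l:univ} to $u_0=v_0$ and $u_k=v_k-v_{k-1}$. We get $f$ with $\|f\|_{\omega_p}\lesssim1$ and $\|\B_n(f-u\pi)\|_\infty\lesssim\sum_{j\le n}j^{-s}$. The same holds with $t$ and $\omega_o$. We conclude by Lemma \ref{l:transfer}, as for item (i).
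\end{proof}

\subsection{The exponent one half}

\begin{proposition}\label{p:half}
Let $S$ be Lipschitz and $\check\mu$ be invariant. Assume that some Lipschitz function $u$ satisfies the CLT with positive variance. Then some function in $\Hol_{\frac12\log}(Y)$ fails the CLT. If $\omega(a_n)\gtrsim n^{-1/2}$, so does some function in $\Hol_\omega(X)$, for $T_a$ and the lift of $\check\mu$.
\end{proposition}

\begin{proof}
Normalize $u$ to have mean $0$ and $\sigma_u=1$. Let $F_k$ be $Z_{2^k}u$ truncated to $[-1,1]$; then $\Lip(F_k)\lesssim\Lambda^{2^k}$. For $c\in\{-1,0,1\}^{\mathbb N}$ put $f_c=\sum c_k2^{-k/2}F_k$. By Lemma \ref{l:sum}, this is a bounded family in $\Hol_{\frac12\log}(Y)$.

We have $|F_kS^j-F_k|\le\min(2,2^{-k/2}|(\B_ju)S^{2^k}-\B_ju|)$. Since $(Z_ju)_j$ is tight, there is a negative power $\delta$ of $2$ such that $\|F_kS^j-F_k\|_1\le\frac1{100}$ whenever $j\le n_k:=\delta2^k$. For large $k$, the CLT for $u$ shows that $|F_k-\check\mu(F_k)|\ge\frac12$ with probability at least $\frac35$. By Markov's inequality,
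\[V_k:=Z_{n_k}(2^{-k/2}F_k)=\sqrt\delta\,\big(\tfrac1{n_k}\B_{n_k}F_k-\check\mu(F_k)\big)\]
then satisfies $|V_k|\ge\sqrt\delta/4$ with probability at least $\frac12$. Also $|V_k|\le2$.

Suppose that the CLT holds on all of $\Hol_{\frac12\log}(Y)$. By \eqref{e:BS} there is $R$ with $\check\mu(|Z_nf_c|>R)\le\frac14$ for all $n,c$. Put $b=\delta/64$, and take a bounded $C^2$ function $\chi$ with $\chi''\ge1$ on $[-R-2,R+2]$ and $\chi''\ge-b/8$ everywhere. For large $k$, all $c$ and $G=Z_{n_k}f_c$,
\begin{equation}\label{e:convex}
\int\big(\chi(G+V_k)+\chi(G-V_k)-2\chi(G)\big)\,d\check\mu\ge\frac14\cdot\frac\delta{16}-4\cdot\frac b8=\frac b2.
\end{equation}
On the other hand, the continuous functions $c\mapsto\int\chi(Z_nf_c)\,d\check\mu$ converge pointwise. By Baire's theorem there is a cylinder on which, for all large $n$, they stay within $b/10$ of one constant. For large $k$ this cylinder contains three sequences that differ only at index $k$. This contradicts \eqref{e:convex}.

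For $T_a$, replace $F_k$ by $x\mapsto F_k(y_{2^k})$. The new family $(f_c)$ is bounded in $\Hol_\omega(X)$ by Lemma \ref{l:univ}, and the law of each $V_k$ is unchanged by invariance. The previous paragraph applies as it stands.
\end{proof}

\section{Decay of correlations}\label{s:decay}

This section uses Lemma \ref{l:approx} and the bounds \eqref{e:comp}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\|f\|_\omega,\|g\|_\omega\le1$, $n\ge2$, $\ell=\lfloor n/2\rfloor$ and $F=f^{[n-\ell]}$. Let $u_j$ be the dyadic components of $g$, so that $g^{[2^k]}=\sum_{j\le k}u_jS^{2^k-2^j}$. In the covariance, replace $fT^n$ by $FS^\ell\pi$, compose both functions with $T^{2^k}$, and replace $gT^{2^k}$ by $g^{[2^k]}\pi$. We obtain, for every $k$,
\begin{equation}\label{e:cov}
\Cov_\mu(fT^n,g)=\sum_{j\le k}\Cov_{\check\mu}(FS^{\ell+2^j},u_j)+O\big(\omega(a_\ell)+\omega(a_{2^k})\big).
\end{equation}
Letting $k\to\infty$, it suffices to show that the series is $O(\ell^{-p})$.

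If $t'<t$, Lemma \ref{l:sum} applied to the single term $2^{j(t-t')}u_j$ gives $\|u_j\|_{t'\log}\lesssim2^{-j(t-t')}$. These norms are summable, and the claim follows.

If $t'=t$, let $v_j=\check\Lop^{2^j}u_j$. It equals $\check\Lop g^{[1]}$ for $j=0$, and $\check\Lop^{2^j}g^{[2^j]}-\check\Lop^{2^{j-1}}g^{[2^{j-1}]}$ for $j\ge1$. So it has a version with $\Hol_\kappa(v_j)\lesssim e^{B2^j}$. We have $|v_j|\le\|u_j\|_\infty$ almost everywhere, and everywhere after a truncation. By Lemma \ref{l:sum}, $v=\sum v_j$ satisfies $\|v\|_{t\log}\lesssim1$. The series equals $\Cov_{\check\mu}(FS^\ell,v)=O(\ell^{-p})$.
\end{proof}

\section{Extensions of expanding maps}\label{s:exp}

We first prove a mixing estimate on subshifts, independently of the previous sections. We then combine it with Lemma \ref{l:tele} and \eqref{e:cov}.

\subsection{A mixing estimate for summable variations}

Let $(\Omega,\sigma)$ be a mixing one-sided subshift of finite type. A function has \emph{range} $N$ if it depends only on $w_0,\dots,w_{N-1}$, and $\var_N$ denotes the largest oscillation on a cylinder of length $N$. Consider a potential
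\[\Phi=\sum_{j\ge0}\phi_j,\qquad\phi_j\text{ of range }2^j,\qquad\|\phi_j\|_\infty\le v_j,\qquad V:=\sum2^jv_j<\infty,\]
where $v_j>0$. It has summable variations, so the following classical facts apply \cite{Bow,Wal}. There is a unique equilibrium state $m$. For some continuous $h>0$, the transfer operator of $m$ is given by
\begin{equation}\label{e:RPF}
\Lop^nu(w)=\sum_{|b|=n}p(b|w)u(bw),\qquad p(b|w)=e^{\B_n\Phi(bw)-nP(\Phi)}\frac{h(bw)}{h(w)},
\end{equation}
with $p(b|w)=0$ if $bw$ is not admissible. For continuous $u$, $\Lop^nu\to m(u)$ uniformly. We have $h\asymp1$, and the Gibbs property $p(b|w)\asymp m[b]$ holds for admissible $bw$. Consequently there are $n_0$ and $c\in(0,1)$ such that, for all words $b,b'$,
\begin{equation}\label{e:doeblin}
m\big([b]\cap\sigma^{-|b|-\ell}[b']\big)\ge c\,m[b]\,m[b']\qquad(\ell\ge n_0).
\end{equation}
The constants in these inequalities depend only on $\Omega$ and on an upper bound for $V$. If $\Phi$ has range $N$, so does $h$, and $m$ is a Markov measure of order $N$.

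Fix $q>\frac12$ and set
\[\delta_k=\sum_j2^{j/2}v_j\min(1,2^{q(j-k)}),\qquad r(n)=\delta_{\lfloor\log_2n\rfloor}.\]
Then $\delta_{k+1}\le\delta_k\le2^q\delta_{k+1}$ and $\sum2^{k/2}\delta_k\lesssim V$, so that $\sum r(n)/\sqrt n<\infty$. If $v_j\lesssim2^{-js}$ with $s>1$, the choice $q=s$ gives $r(n)\lesssim n^{\frac12-s}$.

\begin{proposition}\label{p:mix}
There are $A$ and $N_0$ such that, for all $N\ge N_0$, all $n\ge1$ and all $u$ of range $N$ with $m(u)=0$,
\[\|\Lop^{N+n}u\|_{L^2(m)}\le A\sqrt N\,r(n)\,\|u\|_{L^2(m)}.\]
\end{proposition}

The proof uses the conditional entropies $H_\ell=H_m(w_0\mid w_1,\dots,w_\ell)$, which decrease to $\ent(m)$. The first lemma is where half a power is gained. It rests on the duality between Gaussian concentration and relative entropy, as in \cite{BG}.

\begin{lemma}\label{l:entropy}
We have $H_{2^k}-\ent(m)\lesssim\delta_k^2$.
\end{lemma}

\begin{proof}
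Let $\psi=\sum_{j\le k}\phi_j$ and $\eta=\Phi-\psi$, and let $\nu$ be the equilibrium state of $\psi$. The facts above hold for $\nu$, with constants independent of $k$. The functional
\[Q(u)=P(\psi+u)-P(\psi)-\nu(u)=\lim_n\frac1n\log\int e^{\B_nu-n\nu(u)}\,d\nu\]
is convex and continuous on $C(\Omega)$, with $Q(0)=0$. We claim that
\begin{equation}\label{e:gauss}
Q(u)\le CN\|u\|_\infty^2\qquad\text{if $u$ has range }N\ge2^k.
\end{equation}
Cut $w$ into blocks of length $M=N+n_0$. Under $\nu$ they form a stationary Markov chain, whose two-step kernel is at least $c$ times the stationary law by \eqref{e:doeblin}. Write $\B_{nM}u=\sum_{i<n}F_i$, where $F_i$ depends on blocks $i$ and $i+1$ and $|F_i|\le M\|u\|_\infty$. For $i\ge\ell$, the expectation of $F_i$ given the blocks up to $\ell$ is within $2M\|u\|_\infty(1-c)^{\lfloor(i-\ell)/2\rfloor}$ of its mean. Revealing the blocks one at a time thus writes $\B_{nM}u-nM\nu(u)$ as a sum of $n+1$ martingale differences bounded by $CM\|u\|_\infty$. By the Azuma--Hoeffding inequality, its exponential moment is at most $\exp(C(n+1)M^2\|u\|_\infty^2)$. This proves \eqref{e:gauss}.

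Let $Z=\sum_{j>k}2^{j/2}v_j\le\delta_k$ and $\lambda_j=2^{j/2}v_j/Z$. By convexity and \eqref{e:gauss},
\[Q(2\eta)\le\sum_{j>k}\lambda_jQ(2\phi_j/\lambda_j)\le4CZ^2.\]

Now put $D=P(\psi)-m(\psi)-\ent(m)$. The one-letter kernel $p_\psi$ of $\nu$ depends on $2^k$ further letters. Gibbs' inequality and \eqref{e:RPF} therefore give $H_{2^k}\le-m(\log p_\psi)=P(\psi)-m(\psi)$, that is, $H_{2^k}-\ent(m)\le D$. Comparing the free energies of $m$ and $\nu$ for $\Phi$ gives $D\le m(\eta)-\nu(\eta)$. Testing $P(\psi+2\eta)$ with $m$ then gives
\[Q(2\eta)\ge-D+2\big(m(\eta)-\nu(\eta)\big)\ge D.\qedhere\]
\end{proof}

Let $E_\ell$ be the conditional expectation given $w_0,\dots,w_{\ell-1}$. The next lemma compares the laws of whole blocks in Hellinger distance, an idea used for $g$-measures in \cite{JOP}.

\begin{lemma}\label{l:hell}
If $u$ has range $n$, then $\|\Lop^nu-E_\ell\Lop^nu\|_2^2\lesssim n\,(H_\ell-\ent(m))\|u\|_2^2$.
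\end{lemma}

\begin{proof}
For $|b|=n$ let $p_\ell(b|\cdot)=E_\ell\,p(b|\cdot)$. Both $p$ and $p_\ell$ are at most $Cm[b]$. The squared Hellinger distance is at most the relative entropy, so at every $w$
\begin{align*}
\Big|\sum_bu(b)(p-p_\ell)\Big|^2&\le\sum_bu(b)^2(\sqrt p+\sqrt{p_\ell})^2\cdot\sum_b(\sqrt p-\sqrt{p_\ell})^2\\
&\le4C\|u\|_2^2\sum_bp\log\frac p{p_\ell}.
\end{align*}
The integral of the last sum is $H_m(w_{[0,n)}\mid w_{[n,n+\ell)})-H_m(w_{[0,n)}\mid w_{[n,\infty)})$. By the chain rule, it equals $\sum_{i<n}(H_{\ell+i}-\ent(m))\le n(H_\ell-\ent(m))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mix}]
Consider the functions $\Lop^Nu$, for all $N$ and all centered $u$ of range $N$ with $\|u\|_2\le1$. They are uniformly bounded by the Gibbs property. They are also equicontinuous, since $\log p(b|\cdot)$ oscillates by at most $\sum_{i>\ell}\var_i\Phi+2\var_\ell\log h$ on each cylinder of length $\ell$ that may follow $b$. Hence $\Lop^K\to0$ uniformly on this relatively compact family. Fix $K\ge1$ such that $\|\Lop^{N+K}u\|_2\le4^{-q-1}$ for all such $N$ and $u$.

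If $N\ge K$, Lemmas \ref{l:entropy} and \ref{l:hell} show that $F=\Lop^{N+K}u$ satisfies
\[\|F-E_{2^j}F\|_2\le C_1\sqrt N\,\delta_j\qquad(j\ge0).\]
Choose $N_0=2^J\ge K$ such that $C_1\sum_{j>J}2^{j/2}\delta_{j-1}\le4^{-q-1}$, and set $A=\max(1/r(4N_0),2^{q+1}C_1)$.

We argue by induction on $n$, simultaneously for all $N\ge N_0$. For $n\le4N_0$ the claim holds because $\Lop$ is a contraction of $L^2$. Let $n>4N_0$, let $\|u\|_2=1$, and take $i$ with $n/4<2^i\le n/2$. Decompose
\[F=E_{2^J}F+\sum_{j=J+1}^i(E_{2^j}-E_{2^{j-1}})F+(F-E_{2^i}F)\]
and apply $\Lop^{n-K}$. The last term has norm at most $2^qC_1\sqrt N\,r(n)$. Each other term is centered and has a range $2^j$ between $N_0$ and $n/2$. The number $n'=n-K-2^j$ lies in $[n/4,n)$, so the induction hypothesis applies with $n'$, and $r(n')\le4^qr(n)$. Since $\|(E_{2^j}-E_{2^{j-1}})F\|_2\le\|F-E_{2^{j-1}}F\|_2$, we get
\begin{align*}
\|\Lop^{N+n}u\|_2&\le4^qA\,r(n)\Big(4^{-q-1}\sqrt{N_0}+C_1\sqrt N\sum_{j>J}2^{j/2}\delta_{j-1}\Big)+2^qC_1\sqrt N\,r(n)\\
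&\le\Big(\frac A4+\frac A4+\frac A2\Big)\sqrt N\,r(n).\qedhere
\end{align*}
\end{proof}

\subsection{Lifting to the extension}

We use the following form of the Maxwell--Woodroofe criterion. Let $(\xi_n)$ be a centered, square-integrable, stationary ergodic process adapted to a stationary increasing filtration $(\mathcal F_n)$. If $\sum n^{-1/2}\|E(\xi_n|\mathcal F_0)\|_2<\infty$, then it satisfies the CLT \cite{MW} and the LIL \cite{Cun}.

\begin{proof}[Proof of Theorem \ref{D} (i)--(iii)]
Let $\tau:\Omega\to Y$ be the coding. On $X'=\{(x,w):\pi x=\tau w\}$, the map $T'=T\times\sigma$ is an extension of $\sigma$ with shrinking fibers. By Theorem \ref{A}, each $\sigma$-invariant $m$ has a unique lift $\mu'$. The image of $\mu'$ in $X$ is the unique lift $\mu$ of $\tau_*m$. Every $T$-invariant measure arises in this way, because $\tau$ is continuous and onto. Moreover $\ent(\mu)=\ent(m)$, because finite-to-one factor maps preserve entropy \cite{LW}.

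Let $\|f\|_\omega\le1$. Since $\tau$ is H\"older, for any large enough power $R$ of $2$, the function $f^{[n]}\tau$ is within $\theta^n\lesssim\omega(a_n)$ of a function of range $Rn$ with values in $[-1,1]$. We use the latter in place of $f^{[n]}$. The proofs of Lemma \ref{l:tele} and of \eqref{e:cov} involve only uniform norms, so both hold for $X'\to\Omega$. The dyadic components $u_k$ are now functions on $\Omega$, of range $N_k=R2^k$.

(i) Apply this to $\varphi$, after scaling. Since $\sum2^k\omega_p(a_{2^k})<\infty$, the sum $\Phi$ of its components is of the form studied above, up to a shift of indices. Lemma \ref{l:tele} gives $\mu(\varphi)=m(\Phi)$ for every invariant $m$. So the only equilibrium state of $\varphi$ is the measure $\mu$ associated with the equilibrium state $m$ of $\Phi$. We now fix these measures. For observables, we take $R$ larger than the constants $N_0$ in our uses of Proposition \ref{p:mix}.

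(ii) Pass to natural extensions and let $\mathcal F_0$ be generated by $(w_i)_{i\le0}$. The time reversal of $m$ is the equilibrium state, on the transposed subshift, of the potential obtained by reading the arguments of each $\phi_j$ backwards. Proposition \ref{p:mix} applies to it. Let $u_k$ be the components of $f$ and put $U_k=(u_k-m(u_k))\sigma^{1-N_k}$. This function is $\mathcal F_0$-measurable, and
\[\|E(U_k\sigma^{N_k+n}|\mathcal F_0)\|_2\lesssim\sqrt{N_k}\,r(n)\|u_k\|_\infty.\]
Use the trivial bound for times up to $N_k$, and recall that $\sum r(n)/\sqrt n<\infty$. For $U=\sum U_k$ we get
\[\sum_nn^{-1/2}\|E(U\sigma^n|\mathcal F_0)\|_2\lesssim\sum_k\sqrt{N_k}\|u_k\|_\infty\lesssim1+\sum_k2^{k/2}\omega_o(a_{2^k})<\infty.\]
So $U$ satisfies the CLT and the LIL. By Lemma \ref{l:tele}, and the coboundary bound at the end of its proof,
\[\|\B_nf-n\mu(f)-\B_nU\|_\infty\lesssim1+\sum_k\min(n,2^k)\,\omega_o(a_{2^k}).\]
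As $\min(n,2^k)\le\sqrt n\,2^{k/2}$, this is $o(\sqrt n)$ by dominated convergence. Both limit theorems therefore pass to $f$.

(iii) Now $r(n)\lesssim n^{\frac12-s}$. For large $n$, use \eqref{e:cov} with the largest $k$ such that $N_k\le\ell/2$. Its error term is $O(n^{-t})$. By Proposition \ref{p:mix}, its $j$-th term is at most
\[\|\Lop^{\ell+2^j}(u_j-m(u_j))\|_2\lesssim2^{j/2}\,n^{\frac12-s}\,2^{-jt}\]
in absolute value. If $t>\frac12$, these terms sum to $O(n^{\frac12-s})$. If $t\le\frac12$, they sum to $O(n^{1-s-t}\log n)$, which is $O(n^{-t})$.
\end{proof}

\section{Examples showing sharpness}\label{s:ex}

In this section $Y=\{-1,1\}^{\mathbb N}$ has its usual dyadic metric, $S=\sigma$ and $T=T_a$. The space $\Hol_{s\log}(Y)$ consists of the functions with $\var_n\lesssim n^{-s}$. The examples are built from majority functions, like those of Bramson and Kalikow \cite{BK}. The first step is to show that a perturbation of size $N^{-s}$ can create a correlation $\sqrt N$ times larger. Put
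\[W_N=\sum_{i=0}^{N-1}w_iw_{i+N},\qquad F_N=\sign W_N.\]

\begin{lemma}\label{l:lower}
Let $s>1$ and let $\psi$ have finite range, with $\psi(-w)=\psi(w)$. There is $c>0$ such that, for all large $N$, the equilibrium state $m$ of $\psi+N^{-s}F_N$ satisfies $m(w_0w_N)\ge cN^{\frac12-s}$.
\end{lemma}

\begin{proof}
We work on the two-sided shift and write $W=W_N$, $F=F_N$, $\epsilon=N^{-s}$. Constants may depend on $\psi$. The equilibrium state $\nu$ of $\psi$ is a Markov measure of finite order with positive transitions, and $\nu(w_0)=0$ by symmetry. Hence there is $\vartheta<1$ with the following property: conditioning $\nu$ on the coordinates outside an interval changes the law of those at distance at least $\ell$ from its complement by $O(\vartheta^\ell)$ in total variation. In particular $\nu(W)=O(N\vartheta^N)$.

\emph{Step 1: $\nu(|W|)\gtrsim\sqrt N$.} Let $R$ be a range of $\psi$. Condition on all coordinates except the $w_i$ with $i\in R\mathbb Z\cap[0,N)$. These become independent, with probabilities bounded away from $0$ and $1$, and $W$ is an affine function of them with coefficients $\pm1$. The Marcinkiewicz--Zygmund inequality gives, conditionally, $E|W|\ge\frac12E|W-EW|\gtrsim\sqrt N$.

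\emph{Step 2: first-order expansion.} Let $m^\zeta$ and $\nu^\zeta$ be the conditional measures given the configuration $\zeta$ outside $I=[-4N,6N)$. Let $H$ be the sum of the $\epsilon F\sigma^j$ such that $[j,j+2N)$ meets $I$, so that $|H|\le12N\epsilon\to0$. The DLR equations for finite range potentials give $m^\zeta=e^H\nu^\zeta/\nu^\zeta(e^H)$. Therefore
\[m^\zeta(W)=\nu^\zeta(W)+\Cov_{\nu^\zeta}(W,H)+O\big(N^2\epsilon^2\nu^\zeta(|W|)\big).\]
The terms of $H$ with $|j|\ge3N$ depend only on coordinates outside $[-N,3N)$. Their covariances with $W$ are $O(N\vartheta^N)$. The other terms, and $W$ itself, depend on coordinates in $(-3N,5N)$, where $\nu^\zeta$ is $O(\vartheta^N)$-close to $\nu$. Integrating over $\zeta$, we obtain
\begin{equation}\label{e:first}
m(W)=\epsilon\sum_{j\in\mathbb Z}\Cov_\nu(W,F\sigma^j)+O\big(N^2\epsilon^2\nu(|W|)\big)+O(N^2\vartheta^N).
\end{equation}

\emph{Step 3: the main term.} By invariance, the series in \eqref{e:first} equals $N\sum_{i\in\mathbb Z}\Cov_\nu(w_iw_{i+N},F)$. In this last sum, the indices $0\le i<N$ contribute $\Cov_\nu(W,F)=\nu(|W|)+o(1)$. For $-2N\le i<0$, the centered variable $w_i$ lies at distance at least $|i|/2$ to the left of all other coordinates involved. For $i<-2N$, both $w_i$ and $w_{i+N}$ lie that far to the left of $[0,2N)$. In either case the covariance is $O(\vartheta^{|i|/2})$, so negative indices contribute $O(1)$. The indices $i\ge N$ are symmetric.

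Since $m(W)=Nm(w_0w_N)$, we conclude that
\[m(w_0w_N)=\epsilon\big((1+o(1))\,\nu(|W|)+O(1)\big)\gtrsim\epsilon\sqrt N.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{D} (iv)--(vi)]
(iv) Hofbauer \cite{Hof} constructed a potential on $Y$ with $\var_n\lesssim1/n$ and two ergodic equilibrium states. Apply Theorem \ref{B} (ii) with $s=1$ and $\Th=\varnothing$.

(v) The equilibrium state of $\varphi=0$ is the lift of the uniform Bernoulli measure $\check\mu$. Set
\[c_k=\omega_o(a_{2^k})-\omega_o(a_{2^{k+1}}),\qquad u_k=c_k\sign(w_0+\dots+w_{2^k-1}),\qquad u^K=\sum_{k\le K}u_k.\]
Lemma \ref{l:univ} associates with the $u^K$ a bounded sequence $(f^K)$ in $\Hol_{\omega_o}(X)$. The function $u^K$ is centered and has finite range. So it satisfies the CLT with variance $\sigma_K^2=\lim\frac1n\|\B_nu^K\|_2^2$, and so does $f^K$. By the Cauchy--Schwarz inequality,
\[\sigma_K\ge\lim_n\frac1n\check\mu(\B_nu^K\cdot\B_nw_0)=\sum_{k\le K}c_k\,\check\mu\big(|w_0+\dots+w_{2^k-1}|\big)\gtrsim\sum_{k\le K}2^{k/2}c_k.\]
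Since $\omega_o(a_{2^k})=\sum_{j\ge k}c_j$, we have $\sum2^{k/2}c_k\asymp\sum2^{k/2}\omega_o(a_{2^k})=\infty$. Thus $\sigma_K\to\infty$, and by \eqref{e:BS} the CLT cannot hold on all of $\Hol_{\omega_o}(X)$.

(vi) Let $g=w_0\circ\pi$, which is Lipschitz. If $t\le s-\frac12$, take $\varphi=0$ and let $f$ be given by Lemma \ref{l:univ} with $u_j=2^{-jt}w_0$. Then
\[\Cov_\mu(fT^{2^k},g)=\sum_j2^{-jt}\,\check\mu(w_{2^k}w_{2^j})=2^{-kt}.\]

If $t>s-\frac12$, we take $f=g$ and construct $\Phi=\sum_kN_k^{-s}F_{N_k}$ inductively, with $N_{k+1}\ge2N_k$. By Lemma \ref{l:lower}, if $N_k$ is large enough, the equilibrium state of the $k$-th partial sum satisfies
\begin{equation}\label{e:low}
m(w_0w_{N_k})>k\,\varepsilon_{N_k}N_k^{\frac12-s}.
\end{equation}
This equilibrium state is unique and entropy is upper semicontinuous. Hence \eqref{e:low} persists for the equilibrium states of all potentials uniformly close enough to the partial sum. Choosing the later $N_j$ large, we ensure that the equilibrium state $m$ of $\Phi$ satisfies \eqref{e:low} for every $k$. We have $\var_n\Phi\lesssim n^{-s}$, and $m(w_0)=0$ by symmetry.

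The proof of Theorem \ref{B} (ii) provides $\varphi\in\Hol_{\omega_p}(X)$ whose equilibrium state $\mu$ is the lift of $m$. Then $\Cov_\mu(gT^n,g)=m(w_0w_n)$, which is not $O(\varepsilon_nn^{\frac12-s})$.
\end{proof}

\end{document}
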